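\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,latexsym,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}{Definition}[section]}
{\theoremstyle{remark} \newtheorem{example}{Example}[section]}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Fbb}{{\mathbb{F}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\pp}{{\bar p}}
\newcommand{\qq}{{\bar q}}
\newcommand{\mm}{{\bar m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\rk}{rk}

\title[Characteristic classes in intersection homology]
{Classification of characteristic classes in intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

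\begin{document}

\begin{abstract}
A small resolution of a projective variety $X$ turns each polynomial in
Chern classes into an element of the intersection homology of $X$. We
determine, over every field of coefficients, the polynomials for which
this element never depends on the resolution. Away from
characteristic~$2$ they are the multiples of powers of $c_1$; in
characteristic~$2$ they are spanned by the products of these powers with
Wu classes. We also treat the larger perversities, with rational
coefficients: the total Chern, Todd, $L$, and elliptic classes are
independent of the resolution precisely when the perversity is within
$1$ of the top one.
\end{abstract}

\subjclass{Primary 14C17; Secondary 55N33 57R20 14E30}

\maketitle

\section{Introduction and statement of the results}\label{intro}

Characteristic classes of a singular variety are usually homology
classes, and cannot be multiplied. One way to obtain numbers from them
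is to lift them to intersection homology, which carries an intersection
pairing. Rationally, every algebraic cycle has such a lift
(\cite{BBFGK}), but in general it has many. Brasselet and Weber single
out a lift of the Chern-Mather class by means of polar varieties
(\cite{BW}). Aluffi and Brasselet (\cite{AB}) deduce a lift of the
Chern-Schwartz-MacPherson class for hypersurfaces they call {\em
nice\/}: those whose singular locus is nonsingular and irreducible, with
constant Euler obstruction and constant Euler characteristic of the
Milnor fiber.

There is one situation in which all characteristic classes have an
obvious candidate in intersection homology. Let $X$ be an irreducible
complex projective variety of dimension $n$. A {\em small resolution\/}
of $X$ is a birational morphism $\pi:Y\to X$, with $Y$ nonsingular and
projective, such that for all $i>0$ the locus where the fibers have
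dimension $\ge i$ has codimension $>2i$. By \cite{GM}, \S6.2, such a map
identifies $H_*(Y;k)$ with the intersection homology $IH^\mm_*(X;k)$ in
middle perversity, for any field $k$. Hence every characteristic class
of $Y$ lives in $IH^\mm_*(X;k)$. But $X$ may have several small
resolutions.

Goresky and MacPherson asked which Chern {\em numbers\/} can be extended
to singular varieties compatibly with small resolutions (\cite{GMp},
Problem~10). Totaro (\cite{T}) proved that such numbers must factor
through the complex elliptic genus. For {\em classes\/} in intersection
homology, examples of Verdier and Goresky (\cite{BG}) show that the
Chern classes of two small resolutions may differ, and for this reason
Totaro suggests that one should not expect well-defined characteristic
classes there (\cite{T}, \S1). On the other hand, Goresky has
constructed Wu classes in intersection homology modulo~$2$ (\cite{G}).
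The purpose of this paper is to find exactly which classes are
well-defined.

Let $P\in k[c_1,c_2,\dots]$ be homogeneous of degree $d$, where $\deg
c_i=i$, and write $P(Y)\in H^{2d}(Y;k)$ for its value on the tangent
bundle of $Y$. Let $\pp\ge\mm$ be a perversity in the sense
of~\cite{GM}.

\begin{defin}\label{intr}
The polynomial $P$ is {\em $\pp$-intrinsic on $X$\/} if the image of
$P(Y)\cap[Y]$ under
$$H_*(Y;k)\cong IH^\mm_*(X;k)\longrightarrow IH^\pp_*(X;k)$$
is the same for all small resolutions $Y$ of $X$. It is {\em
$\pp$-intrinsic\/} if this holds for every $X$. For $\pp=\mm$ we simply
say {\em intrinsic.}
\end{defin}

Denote by $v_i\in\Fbb_2[c_1,c_2,\dots]$ the Wu class of {\em complex\/}
degree $i$, so that $v_i(Y)\in H^{2i}(Y;\Fbb_2)$. The total class
$v=\sum v_i$ is multiplicative, with series $1+x+x^2+x^4+x^8+\cdots$;
thus $v_1=c_1$ and $v_2=c_1^2+c_2$.

\begin{theorem}\label{main}
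The vector space of intrinsic polynomials of degree $d$ has the
following basis:
$$\aligned
&c_1^d &&\text{if $k$ has characteristic $\ne 2$;}\\
&c_1^{d-2j}\,v_{2j}\quad(0\le 2j\le d) &&\text{if $k$ has characteristic $2$.}
\endaligned$$
A polynomial outside this space fails to be intrinsic on some nice
hypersurface whose transversal singularity is a threefold node. If $k$
has characteristic~$0$, there is such a hypersurface in every dimension
$n>d$.
\end{theorem}

The bound $n>d$ cannot be improved, since $n=d$ is the case of Chern
numbers, where the whole elliptic genus survives. For example:

\begin{corol}\label{chern}
Let $k=\Qbb$ and $d\le n$. The class $c_d$ is intrinsic on all varieties
of dimension $n$ if and only if $d\le 1$ or $d=n$.
\end{corol}

One may try to recover more classes by raising the perversity, that is,
by moving from $IH^\mm_*$ toward the top perversity $\bar t(c)=c-2$,
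which on normal varieties gives ordinary homology. Call a rational
polynomial of degree $d$ {\em elliptic\/} if the corresponding Chern
number of $d$-folds factors through the complex elliptic genus of
Krichever and H\"ohn (\cite{T}, \S3). The components of the total Chern,
Todd, and $L$-classes are elliptic. Our second result locates the
perversity at which the elliptic classes are all recovered.

\begin{theorem}\label{perv}
Let $k=\Qbb$.

(a) If $\pp(c)\ge c-3$ for all $c$, then a polynomial is
$\pp$-intrinsic if and only if it is elliptic.

(b) Otherwise there is an integer $N$, depending only on $\pp$, such
that every $\pp$-intrinsic polynomial has the form $\sum_{i\le N}
c_1^{d-i}P_i$ with $\deg P_i=i$. Further, the only multiplicative
classes whose components are all $\pp$-intrinsic are the classes
$e^{\lambda c_1}$, $\lambda\in\Qbb$.
\end{theorem}

Theorem~\ref{main} is proved in \S\ref{small}. The varieties on which we
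test a polynomial are projective models of standard flops; those with
one-dimensional fibers are the `classical flops' of \cite{T}. Encoding a
birational invariance property as a functional equation for a power
series is also a known technique, see \cite{T}, \cite{Wa}, \cite{We}.
The equation studied here is a different one, because in intersection
homology a class can be paired with a Weil divisor that is not Cartier.
It can be solved by elementary algebra in any characteristic.

Theorem~\ref{perv} is proved in \S\ref{ell}. For ordinary homology,
statement (a) was anticipated in \cite{T}, \S1, and follows from
Totaro's theorem together with the work of Borisov and Libgober
(\cite{BL}). What is added here is that one can descend one step from
the top perversity and, by (b), no further.

\section{Small resolutions and characteristic classes}\label{small}

Cohomology is taken with coefficients in $k$. The intersection complexes
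$IC^\qq$ are normalized so as to restrict to the constant sheaf, in
degree~$0$, on the nonsingular locus.

Let $\pi:Y\to X$ and $\pi':Y'\to X$ be small resolutions. Choose a
nonsingular projective $W$ with birational morphisms $g:W\to Y$,
$g':W\to Y'$ such that $\pi g=\pi'g'$. Denote by
$$\Phi:H^*(Y)\overset\sim\longrightarrow H^*(Y')$$
the isomorphism obtained by identifying both sides with $IH^\mm_*(X)$.
Smallness implies that the diagonal is the only component of
$Y\times_XY$ of dimension $\ge n$.

\begin{lemma}\label{phi}
We have $\Phi=g'_*g^*$. Further:

(i) $\Phi$ preserves the Poincar\'e pairing, and $\Phi(1)=1$;

(ii) if $g^*\xi=g'^*\xi'$, then $\Phi(\xi x)=\xi'\,\Phi(x)$ for all $x$;

(iii) if $\pi$, $\pi'$ are isomorphisms over an open set $U$, then
$\Phi(x)|_U=x|_U$.
\end{lemma}

\begin{proof}
The complexes $R\pi_*k_Y$ and $R\pi'_*k_{Y'}$ are isomorphic to
$IC^\mm$, and an endomorphism of $IC^\mm$ is determined by its
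restriction to a dense open set. Hence $\Phi$ is induced by the only
morphism $R\pi_*k_Y\to R\pi'_*k_{Y'}$ which is generically the identity;
this gives (iii). Pull-back by $g$ followed by push-forward by $g'$ is
such a morphism, so $\Phi=g'_*g^*$. Likewise $\Phi^{-1}=g_*g'^*$, which
is the transpose of $\Phi$. This proves (i), and (ii) is the projection
formula.
\end{proof}

Let $\qq=\bar t-\pp$ be the perversity complementary to $\pp$, and let
$H_\qq(Y)\subset H^*(Y)$ be the image of $IH^\qq_*(X)\to IH^\mm_*(X)$.
It is an $H^*(X)$-submodule. By Poincar\'e duality (\cite{GM}), this map
is the transpose of $IH^\mm_*(X)\to IH^\pp_*(X)$. Therefore $P(Y)$ and
$P(Y')$ have the same image in $IH^\pp_*(X)$ if and only if
\begin{equation}\label{crit}
\int_Y P(Y)\,x=\int_{Y'}P(Y')\,\Phi(x)\qquad
\text{for all $x\in H_\qq(Y)$.}
\end{equation}

We first show that the classes listed in Theorem~\ref{main} are
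intrinsic. Totaro observed that small resolutions are relative minimal
models: $K_Y$ is $\pi$-nef and $K_{Y'}$ is $\pi'$-nef (\cite{T}, \S8).
By the negativity lemma (\cite{KM}, Lemma~3.39), applied to $g$ and to
$g'$, it follows that
\begin{equation}\label{Keq}
K_W-g^*K_Y=K_W-g'^*K_{Y'}
\end{equation}
as divisors. That the Wu classes are intrinsic is to be expected from
Goresky's construction in \cite{G}; we give a direct argument.

\begin{prop}\label{exist}
If $P$ is intrinsic, so is $c_1P$. In characteristic~$2$, the Wu classes
are intrinsic.
\end{prop}

\begin{proof}
By \eqref{Keq} we have $g^*c_1(Y)=g'^*c_1(Y')$, and the first assertion
follows from Lemma~\ref{phi}~(ii).

For the second we may take $k=\Fbb_2$. Let $G=\Zbb/2$ act on cartesian
squares by exchanging the factors, and write
$H^*_G(\text{point})=\Fbb_2[\tau]$. For $x\in H^j(Y)$, let $\mathcal
P(x)\in H^{2j}_G(Y\times Y)$ be Steenrod's external square; its
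restriction to the diagonal $D_Y$ is $\sum_i\Sq^i(x)\tau^{j-i}$
(\cite{SE}, Chapter~VII). The operation $\mathcal P$ commutes with
pull-backs. It also commutes with Gysin maps of closed manifolds, since
it is multiplicative and takes Thom classes to Thom classes. Thus
$$\int_{Y'\times Y'}\mathcal P(\Phi x)\,[D_{Y'}]
=\int_{Y\times Y}\mathcal P(x)\,\gamma,\qquad
\gamma=(g\times g)_*(g'\times g')^*[D_{Y'}].$$
Here $\gamma$ is naturally an equivariant class of degree $2n$ with
supports in $Z=Y\times_XY$. The groups $H^i_Z(Y\times Y)=H_{4n-i}(Z)$
vanish for $i<2n$, and for $i=2n$ the group is spanned by $[D_Y]$. By
the Borel spectral sequence, the same is true equivariantly. Hence
$\gamma$ is a multiple of $[D_Y]$. Restricting over a dense open subset
of $X$ on which all the maps are isomorphisms shows that
$\gamma=[D_Y]$. We conclude that
$$\int_{Y'}\Sq(\Phi x)=\int_Y\Sq(x)\quad.$$
The Wu class is characterized by $\int_Y v(Y)\,x=\int_Y\Sq(x)$, so
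\eqref{crit} holds for each~$v_i$.
\end{proof}

For the converse we treat all polynomials at once. Let
$\beta_1,\beta_2,\dots$ be indeterminates, with $\beta_i$ of weight $i$,
and set
$$Q(x)=1+\beta_1x+\beta_2x^2+\cdots\quad,\qquad F(x)=\frac{Q(x)}x\quad.$$
For a bundle $E$ with Chern roots $x_i$, put $Q(E)=\prod Q(x_i)$. The
coefficients of the monomials in the $\beta_i$ are the monomial
symmetric functions, which form a basis of $\Zbb[c_1,c_2,\dots]$.
Therefore the rule
$$P(E)=\langle P,Q(E)\rangle$$
identifies polynomials $P$ of degree $d$ with linear forms $\langle
P,\cdot\rangle$ on $k[\beta]$ that vanish in weights other than~$d$.

Now we describe the test varieties. Fix $r\ge1$ and a nonsingular
projective variety $S$. Let $A_0,\dots,A_r$, $B_0,\dots,B_r$ be line
bundles on $S$, with first Chern classes $a_i$, $b_j$, and let
$A=\bigoplus A_i$, $B=\bigoplus B_j$. Denoting by $\Pbb$ the bundle of
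lines, let
$$X=\{(s:\varphi)\mid \rk\varphi\le1\}\subset
\Pbb(\cO\oplus\Hom(B,A))\quad.$$
This is a bundle of projective cones over $\Pbb^r\times\Pbb^r$. Its
singular locus is the section $\{\varphi=0\}\cong S$, of codimension
$2r+1$. For $r=1$ it is the hypersurface $\det\varphi=0$, which near $S$
is locally the product of a node and a nonsingular variety; in
particular it is nice.

Let $L\subset A$ be the tautological line on $\Pbb(A)$, and let $B\to
L'$ be the tautological quotient line on $\Pbb(B^\vee)$. The projective
bundles
$$Y=\Pbb(\cO\oplus\Hom(B,L))\to\Pbb(A),\qquad
Y'=\Pbb(\cO\oplus\Hom(L',A))\to\Pbb(B^\vee)$$
map to $X$, isomorphically over $X\smallsetminus S$ and with fiber
$\Pbb^r$ over $S$. They are small resolutions. Denote by $\rho$, $\rho'$
their projections to $S$, and set
$$\theta=c_1(L\otimes\cO(1))-b_0\in H^2(Y),\qquad
\theta'=c_1(L')-b_0\in H^2(Y').$$

\begin{lemma}\label{delta}
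We have $\Phi(\theta)=\theta'$, and $\theta\in H_\qq(Y)$ if
$\qq(4r+2)\ge2$. Further,
$$\rho_*\big(\theta\,Q(TY)\big)-\rho'_*\big(\theta'\,Q(TY')\big)
=Q(TS)\,\Delta_r(a,b)\quad,$$
where $\Delta_r$ is the following element of
$\Zbb[\beta][[a_0,\dots,a_r,b_0,\dots,b_r]]$:
$$\aligned
\Delta_r={}&\sum_i(a_i-b_0)\prod_{h\ne i}F(a_h-a_i)\prod_jF(a_i-b_j)\\
&-\sum_j(b_j-b_0)\prod_{l\ne j}F(b_j-b_l)\prod_iF(a_i-b_j)\quad.
\endaligned$$
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of $U=X\smallsetminus S$. Then
$IC^\qq=\tau_{\le\qq(4r+2)}R\iota_*k_U$, and so $H^2(X,IC^\qq)=H^2(U)$
as soon as $\qq(4r+2)\ge2$. This also applies to $\mm$, since
$\mm(4r+2)=2r$. Hence $H^2(Y)=H^2(U)=H^2(Y')$, and this group lies in
$H_\qq(Y)$ under the stated condition. On $U$, the map $\varphi$ is a
nowhere vanishing section of $\Hom(L',L)\otimes\cO(1)$. Thus
$\theta|_U=\theta'|_U$, and $\Phi(\theta)=\theta'$ by
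Lemma~\ref{phi}~(iii).

Recall that if $E$ is a sum of line bundles with classes $e_i$, and
$\psi$ is a power series, the push-forward from $\Pbb(E)$ of
$\psi(c_1(\cO(-1)))\,Q(T_{\text{rel}})$ is
$$\sum_i\psi(e_i)\prod_{h\ne i}F(e_h-e_i)\quad.$$
The sum is computed with the $e_i$ as indeterminates, and is then a
power series. We apply this formula twice for $Y$ and twice for $Y'$.
The terms with $\cO(-1)=\cO$, and $L=A_i$ or $L'=B_j$, give the two sums
in $\Delta_r$. The remaining terms are indexed on both sides by
$\cO(-1)=\Hom(B_j,A_i)$, and on both sides they equal
$$(b_j-b_0)\,F(b_j-a_i)\prod_{h\ne i}F(a_h-a_i)\prod_{l\ne j}F(b_j-b_l)\quad.$$
So they cancel. This proves the formula, and shows that $\Delta_r$ is a
power series.
\end{proof}

Let $I_r\subset k[\beta]$ be the ideal generated by the coefficients of
$\Delta_r$. It is homogeneous: the coefficient of a monomial of degree
$e$ in $a,b$ has weight $e+2r$.

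\begin{lemma}\label{ann}
Assume $\qq(4r+2)\ge2$. If $P$ is $\pp$-intrinsic on all the varieties
$X$ constructed above for this value of $r$, then $\langle
P,I_r\rangle=0$. In characteristic~$0$ it suffices to use those of any
one dimension $n>d$.
\end{lemma}

\begin{proof}
For a multi-index $\mu$ with $2r+2$ entries let
$S_\mu=\prod\Pbb^{\mu_i}$, and take the bundles $\cO(1)$ of the factors
as the $A_i$, $B_j$. The element
$$\delta_\mu=\int_{S_\mu}Q(TS_\mu)\,\Delta_r\in k[\beta]$$
is the coefficient of index $\mu$ in $\Delta_r$, plus a
$k[\beta]$-combination of coefficients of smaller index. Hence the
$\delta_\mu$ generate $I_r$. Let $V$ be nonsingular and projective, and
$\alpha\in H^*(V)$. Take $S=S_\mu\times V$, and $x=\theta\alpha$ in
\eqref{crit}. Lemmas~\ref{phi} and~\ref{delta} give
$$\Big\langle P,\ \delta_\mu\int_V\alpha\,Q(TV)\Big\rangle=0\quad.$$
It remains to see that the elements $\int_V\alpha\,Q(TV)$ span
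$k[\beta]$.

In characteristic $\ell>0$, take $V=(\Pbb^M)^e$ with $M$ a power of
$\ell$. Then $Q(TV)=\prod Q(x_i)^{M+1}$, where the $x_i$ are the
hyperplane classes, and $Q(x)^{M+1}\equiv Q(x)$ modulo $x^M$. For
$0<\nu_i<M$, the class $\alpha=\prod x_i^{M-\nu_i}$ yields
$\prod\beta_{\nu_i}$. Every monomial arises in this way.

In characteristic $0$, $\int_{\Pbb^j}Q(T\Pbb^j)$ equals $(j+1)\beta_j$
plus a polynomial in $\beta_1,\dots,\beta_{j-1}$. So we can take
$\alpha=1$ and let $V$ be a product of projective spaces. The resulting
elements of weight $d$ have $\dim S=d-2r$, that is, $\dim X=d+1$. To
obtain them in a larger dimension, multiply $V$ by a projective space
and let $\alpha$ be the class of a point of the new factor.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{solve}
Let $\kappa=2\beta_2-\beta_1^2$. Over $R=k[\beta]/I_1$ we have
$$2\kappa=0\qquad\text{and}\qquad
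Q(x+z)=Q(x)\,Q(z)+\frac{\kappa\,xz}{Q(-x)\,Q(-z)}\quad.$$
\end{lemma}

\begin{proof}
Setting $(a_0,a_1,b_0,b_1)=(x,y,-z,0)$ in $\Delta_1=0$ gives
\begin{multline}\label{fe}
F(y-x)F(x)Q(x+z)+F(x-y)F(y)Q(y+z)\\
-F(x)F(y)Q(z)=0\quad.
\end{multline}
The denominators $x$, $y$, $y-x$ are not zero divisors in $R[[x,y,z]]$,
so we may compute with them freely. Write
$$Q(x+z)-Q(x)Q(z)=xz\,K(x,z)\quad;$$
then $K$ is a symmetric power series, and $K(0,0)=\kappa$. Subtract from
\eqref{fe} its value at $z=0$, multiplied by $Q(z)$. The last term
cancels, and after multiplying by $(y-x)/z$ we are left with
$$Q(y-x)\,Q(x)\,K(x,z)=Q(x-y)\,Q(y)\,K(y,z)\quad.$$
For $y=0$ this says $Q(-x)K(x,z)=K(0,z)$. In particular
$K(x,0)=\kappa/Q(-x)$. By symmetry $K(0,z)=\kappa/Q(-z)$, and the second
identity follows.

For the first, set $z=0$ on the left of \eqref{fe}, viewed as a power
series over $\Zbb[\beta]$, and take the terms of weight~$2$. The part of
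weight~$2$ of $F(s)F(t)Q(u)$ is
$$\frac{\beta_2(s+t+u)^2-\kappa\,(st+su+tu)}{st}\quad.$$
The three terms of \eqref{fe} have $(s,t,u)=(y-x,x,x)$, $(x-y,y,y)$,
$(x,y,0)$. In each case $s+t+u=x+y$, and
$\frac1{(y-x)x}+\frac1{(x-y)y}-\frac1{xy}=0$. So the total is
$$-\kappa\Big(1+\frac y{y-x}+1+\frac x{x-y}-1\Big)=-2\kappa\quad,$$
and this element belongs to $I_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\pp=\mm$ we have $\qq(6)=2$. By Lemma~\ref{ann}, a polynomial of
degree $d$ that is intrinsic on the nice hypersurfaces constructed above
is a linear form on the part $R_d$ of weight $d$ of $R=k[\beta]/I_1$. In
characteristic~$0$, the hypersurfaces of one dimension $n>d$ suffice.

By Lemma~\ref{solve}, $Q(x+z)=Q(x)Q(z)$ modulo $\kappa$; that is,
$\beta_i\beta_j\equiv\binom{i+j}i\beta_{i+j}$. Hence
$R_d=k\beta_d+\kappa R_{d-2}$, and $R_d$ is spanned by the elements
$\kappa^j\beta_{d-2j}$ (with $\beta_0=1$). As $2\kappa=0$, we get $\dim
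R_d\le1$ if the characteristic is not~$2$, and $\dim R_d\le\lfloor
d/2\rfloor+1$ in characteristic~$2$.

The polynomials in the statement are intrinsic by
Proposition~\ref{exist}, and their number equals this bound. So we only
have to check their independence in characteristic~$2$. If $E$ is a sum
of $j$ universal line bundles, then $c_1(E\oplus E)=0$ while
$v_{2j}(E\oplus E)=v_j(E)^2\ne0$. Thus $v_{2j}$ is not divisible by
$c_1$. The polynomials $c_1^{d-2j}v_{2j}$ then vanish to distinct orders
along $c_1=0$, and are independent.
\end{proof}

Corollary~\ref{chern} follows, since $\int_Yc_n(Y)$ is the Euler
characteristic of $IH^\mm_*(X)$.

\section{Relation with elliptic classes}\label{ell}

In this section $k=\Qbb$. We keep the notations $Y$, $Y'$, $W$, $\qq$ of
\S\ref{small}. Since $\qq$ is nondecreasing, there are two cases: either
$\qq\le1$, which is the hypothesis of Theorem~\ref{perv}~(a), or
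$\qq(4r+2)\ge2$ for all large $r$. We use two known results.

\begin{theorem}\label{known}
(a) (Totaro, \cite{T}, Theorem~4.1) A rational Chern number that takes
equal values on any two small resolutions of a projective variety is
elliptic.

(b) (Borisov--Libgober, \cite{BL}, \S3) If $f:Y\to Z$ and $f':Y'\to Z$
are projective crepant resolutions of a normal projective variety, and
$P$ is elliptic, then $f_*(P(Y)\cap[Y])=f'_*(P(Y')\cap[Y'])$.
\end{theorem}

Part (b) expresses the independence of the resolution of the elliptic
class of $Z$. The elliptic polynomials are spanned by the coefficients
of the elliptic class of \cite{BL} multiplied by powers of $c_1$, and
these powers are pulled back from $Z$.

\begin{lemma}\label{low}
There are crepant birational morphisms $f:Y\to Z$, $f':Y'\to Z$ onto a
normal projective variety, with $fg=f'g'$. If $\qq\le1$, then
$H_\qq(Y)\subset f^*H^*(Z)$.
\end{lemma}

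\begin{proof}
The divisor $K_Y$ is $\pi$-nef and $\pi$-big. By the relative base point
free theorem (\cite{KM}, Theorem~3.24) it defines a crepant morphism $f$
onto the relative canonical model
$$\eta:Z=\operatorname{Proj}_X\bigoplus_{i\ge0}\pi_*\cO(iK_Y)
\longrightarrow X\quad.$$
By \eqref{Keq}, $Y'$ has the same relative canonical model.

The singularities of $Z$ are canonical, hence rational (\cite{KM},
Theorem~5.22). The fibers of $f$ are connected, and the exponential
sequence embeds $R^1f_*\Zbb$ in $R^1f_*\cO_Y=0$. So the cone of
$\Qbb_Z\to Rf_*\Qbb_Y$ has cohomology only in degrees $\ge2$. The same
then holds for the cone $C$ of
$$R\eta_*\Qbb_Z\longrightarrow R\pi_*\Qbb_Y=IC^\mm\quad.$$
If $\qq\le1$, the complex $IC^\qq$ has cohomology only in degrees
$\le1$, and $\Hom(IC^\qq,C)=0$. Therefore $IC^\qq\to IC^\mm$ factors
through $R\eta_*\Qbb_Z$, and the assertion follows by taking
hypercohomology.
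\end{proof}

For the second case we need the common zeros of the ideals $I_r$ with
$r$ large. If the $\beta_i$ are complex numbers and $Q$ is an entire
function, the residue theorem gives
\begin{equation}\label{contour}
\Delta_r=-\frac1{2\pi\sqrt{-1}}\oint(u-b_0)\prod_iF(a_i-u)
\prod_jF(u-b_j)\,du\quad,
\end{equation}
the contour enclosing all the $a_i$, $b_j$. In particular $\Delta_r$ is
then entire. Setting $b_0=-z$ and all other variables equal to $0$, we
find
\begin{equation}\label{ode}
\aligned
\Delta_r&=-\Res_{u=0}F(-u)^{r+1}F(u)^r\,Q(u+z)\,du\\
&=(-1)^r\sum_{i=0}^{2r}\gamma_{2r-i}\,\frac{Q^{(i)}(z)}{i!}\quad,
\endaligned
\end{equation}
where $Q(-u)^{r+1}Q(u)^r=\sum\gamma_iu^i$; note that $\gamma_0=1$. Each
coefficient in \eqref{ode} involves only finitely many $\beta_i$, and
the identity holds for all polynomials $Q$. So it holds for the
universal series as well.

\begin{prop}\label{points}
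Fix $r_0\ge1$, and let $R=\Qbb[\beta]/\sum_{r\ge r_0}I_r$. Then $R$ is a
finitely generated $\Qbb$-algebra, and every homomorphism $R\to\Cbb$
sends $Q(z)$ to $e^{\lambda z}$ for some $\lambda\in\Cbb$.
\end{prop}

\begin{proof}
Take $r=r_0$ in \eqref{ode}. For $e\ge1$, the coefficient of $z^e$ is a
nonzero multiple of $\beta_{2r_0+e}$ plus a polynomial in the preceding
$\beta_i$. Hence $R$ is generated by $\beta_1,\dots,\beta_{2r_0}$.

Now specialize the $\beta_i$ by a homomorphism $R\to\Cbb$. By
\eqref{ode}, $Q$ solves a nontrivial linear differential equation with
constant coefficients. So it is an entire function of exponential type,
and by Hadamard's theorem it suffices to show that it has no zeros.

Assume $Q(u_0)=0$; then $u_0\ne0$. Choose $x\ne0,u_0$ with $Q(x)\ne0$,
and let
$$s(u)=u(x-u)\quad,\qquad w(u)=\frac{s(u)}{Q(u)\,Q(x-u)}\quad.$$
The function $1/w=F(u)F(x-u)$ has simple poles at $0$ and $x$, and no
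others. The integral \eqref{contour} vanishes identically for $r\ge
r_0$. Taking all $a_i=x$ and all $b_j=0$ gives
$$(\Res_{u=0}+\Res_{u=x})\,\frac{u\,du}{w^{r+1}}=0\qquad(r\ge r_0).$$
The substitution $u\mapsto x-u$ preserves $w$, and turns the second
residue into the residue at $0$ of $(u-x)\,du/w^{r+1}$. Since
$ds=(x-2u)\,du$, we obtain
$$\Res_{u=0}\frac{ds}{w^{r+1}}=0\qquad(r\ge r_0).$$
But $w$ is a local coordinate at $u=0$, and if $s=\sum_{i\ge1}\sigma_iw^i$
this residue is $(r+1)\sigma_{r+1}$. Therefore $s$ is a nonconstant {\em
polynomial\/} in $w$. This identity between meromorphic functions holds
on the whole plane. It is impossible, because $w$ has a pole at $u_0$
and $s$ does not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perv}]
(a) If $P$ is $\pp$-intrinsic, then $\int_YP(Y)=\int_{Y'}P(Y')$ in
dimension $d$, and $P$ is elliptic by Theorem~\ref{known}~(a).
Conversely, let $P$ be elliptic. By Lemma~\ref{low}, each $x\in
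H_\qq(Y)$ has the form $f^*\alpha$, and then $\Phi(x)=f'^*\alpha$ by
Lemma~\ref{phi}. Now \eqref{crit} follows from Theorem~\ref{known}~(b)
and the projection formula.

(b) Choose $r_0$ with $\qq(4r_0+2)\ge2$, and let $R$ be as in
Proposition~\ref{points}. By Lemma~\ref{ann}, the linear form attached
to a $\pp$-intrinsic polynomial factors through $R$.

Write $\log Q(x)=\sum\lambda_ix^i$, so that
$\Qbb[\beta]=\Qbb[\lambda_1,\lambda_2,\dots]$. In each term of
$\Delta_r$, the arguments of $F$ add up to $\sum a_i-\sum b_j$. Thus
$\Delta_r$ is the product of the unit $\exp(\lambda_1(\sum a_i-\sum
b_j))$ and a series not involving $\lambda_1$. It follows that
$R=R^0[\lambda_1]$, where $R^0\cong R/(\lambda_1)$ is a graded quotient
of $\Qbb[\lambda_2,\lambda_3,\dots]$. By Proposition~\ref{points}, $R^0$
is finitely generated and has only one complex point. So it is finite
dimensional, and vanishes in weights above some $N$. Denoting by $s_i$
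the power sums of the Chern roots, we have
$$Q(E)=e^{\lambda_1c_1(E)}\cdot
\exp\Big(\sum_{i\ge2}\lambda_i\,s_i(E)\Big)\quad,$$
and over $R$ the second factor has no terms of degree $>N$. Applying
$\langle P,\cdot\rangle$ gives the stated expression for $P$.

Finally, let $P_d$ be the components of the multiplicative class with
series $Q_0\in1+x\Qbb[[x]]$. Then $\langle P_d,\cdot\rangle$ is the
evaluation $Q\mapsto Q_0$, restricted to weight $d$. If all the $P_d$
are $\pp$-intrinsic, this evaluation factors through $R$, and
$Q_0=e^{\lambda x}$ by Proposition~\ref{points}. The converse holds by
Proposition~\ref{exist}.
\end{proof}

\section{Remarks and examples}\label{remex}

The series $\Delta_r$ does more than detect that two classes differ: it
computes the pairing of their difference with $\theta$.

\begin{example}
{\em The total Chern class on nice hypersurfaces.\/} Let $r=1$. The
classes $c(Y)\cap[Y]$ and $c(Y')\cap[Y']$ have the same image in
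$H_*(X)$, namely $c_{\text{SM}}(X)+c(TS)\cap[S]$, by the functoriality
of Chern-Schwartz-MacPherson classes. For $Q(x)=1+x$, a direct
computation gives
$$\Delta_1=2+c_1(A)-c_1(B)\quad.$$
When $S$ is a point, $X$ is the cone over a quadric surface, and
$$\int_Yc_2(Y)\,\theta-\int_{Y'}c_2(Y')\,\theta'=2\quad.$$
This is the phenomenon discussed in \cite{BG}. The discrepancy
disappears modulo~$2$, as it must: $c_2=v_2+c_1^2$ is intrinsic in
characteristic~$2$. The higher Chern classes are not. Indeed, take
$S=\Pbb^1\times(\Pbb^2)^e$, let $A_0$ be the bundle $\cO(1)$ of the
first factor, and let the other line bundles be trivial. Then
$c(TS)\Delta_1\equiv a_0\,c((\Pbb^2)^e)$ modulo~$2$, and this class has a
nonzero term of degree $d-2$ for $3\le d\le 2e+3$.
\end{example}

\begin{example}
{\em Cones over Segre varieties.\/} If all the line bundles are trivial,
only the constant term of $\Delta_r$ contributes. By \eqref{ode}, this
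is $(-1)^r$ times the coefficient of $u^{2r}$ in
$(Q(u)Q(-u))^{r+1}$. For the total Chern class it equals $r+1$. Taking
$S=\Pbb^{d-2r}$, we see that the rational class $c_d$ is not
$\pp$-intrinsic whenever $d\ge2r$ and $\pp(4r+2)\le4r-2$.
\end{example}

We close by stating what is not settled here. In the situation of
Theorem~\ref{perv}~(b), the proof of Theorem~\ref{main} gives the exact
list of $\pp$-intrinsic polynomials when $\pp(6)=2$: it is the same as
for $\mm$. For the remaining perversities we have only the finiteness
statement, and do not know the best value of~$N$.

Also, a lift of a homology class need not be compatible with small
resolutions, so there is no conflict with the constructions of \cite{BW}
and \cite{AB}. Our results do not address the question, raised in
\cite{AB}, of whether those lifts depend on the projective embedding.
They do show that, for $2\le d<n$, no construction of a class in
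$IH^\mm_{2n-2d}(X;\Qbb)$ can agree with $c_d$ of every small resolution,
even if it is only required to apply to nice hypersurfaces.

\begin{thebibliography}{99}

\bibitem{AB} P.~Aluffi and J.-P.~Brasselet, {\em Interpolation of
characteristic classes of singular hypersurfaces,} Adv. Math. {\bf 180}
(2003), 692--704.

\bibitem{BBFGK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, O.~Gabber,
and L.~Kaup, {\em Rel\`evement de cycles alg\'ebriques et homomorphismes
associ\'es en homologie d'intersection,} Ann. of Math. {\bf 141} (1995),
147--179.

\bibitem{BL} L.~Borisov and A.~Libgober, {\em McKay correspondence for
elliptic genera,} Ann. of Math. {\bf 161} (2005), 1521--1569.

\bibitem{BG} J.-P.~Brasselet and G.~Gonzalez-Sprinberg, {\em Sur
l'homologie d'intersection et les classes de Chern des vari\'et\'es
singuli\`eres (espaces de Thom, exemples de J.-L.~Verdier et
M.~Goresky),} Travaux en Cours {\bf 23}, Hermann, Paris, 1987.

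\bibitem{BW} J.-P.~Brasselet and A.~Weber, {\em A canonical lift of
Chern-Mather classes,} arXiv:alg-geom/9712023.

\bibitem{G} M.~Goresky, {\em Intersection homology operations,} Comment.
Math. Helv. {\bf 59} (1984), 485--505.

\bibitem{GM} M.~Goresky and R.~MacPherson, {\em Intersection homology
II,} Invent. Math. {\bf 72} (1983), 77--129.

\bibitem{GMp} M.~Goresky and R.~MacPherson, {\em Problems and
bibliography on intersection homology,} in: Intersection cohomology,
Progr. Math. {\bf 50}, Birkh\"auser, Boston, 1984.

\bibitem{KM} J.~Koll\'ar and S.~Mori, {\em Birational geometry of
algebraic varieties,} Cambridge Tracts in Math. {\bf 134}, Cambridge
Univ. Press, 1998.

\bibitem{SE} N.~E.~Steenrod and D.~B.~A.~Epstein, {\em Cohomology
operations,} Ann. of Math. Studies {\bf 50}, Princeton Univ. Press, 1962.

\bibitem{T} B.~Totaro, {\em Chern numbers for singular varieties and
elliptic homology,} Ann. of Math. {\bf 151} (2000), 757--791.

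\bibitem{Wa} C.-L.~Wang, {\em $K$-equivalence in birational geometry and
characterizations of complex elliptic genera,} J. Algebraic Geom.
{\bf 12} (2003), 285--306.

\bibitem{We} A.~Weber, {\em Four paths from birational geometry to the
elliptic genus,} arXiv:2505.19008.

\end{thebibliography}

\end{document}
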